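\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\qbi[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\gp[1]{\langle #1\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{rem}{\noindent{\bf Remark. }}{\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks
\title{A proof of the Bartlett-Warnaar conjecture for
Hall-Littlewood polynomials and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A finite form of a skew Cauchy summation for Hall-Littlewood polynomials is
obtained by partial fractions. It is used to prove, with one more parameter,
a conjecture of Bartlett and Warnaar which identifies a bounded Littlewood
sum with a multiple $q$-series of type $A_n$. The generalized Andrews-Gordon
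identities conjectured by Warnaar and Zudilin follow, together with
companions of them in every rank.
\end{abstract}

\section{Introduction}
Stembridge~\cite{St} showed that identities of Rogers-Ramanujan type can be
read off from sums of Hall-Littlewood polynomials over partitions with bounded
parts, which he evaluated by a partial fraction method of Macdonald~\cite{Ma}.
Jouhet and Zeng~\cite{JZ}, and then Ishikawa, Jouhet and Zeng~\cite{IJZ},
carried the method over to weighted sums, where the parts that reach the bound
must be given a weight of their own. The $q$-series found in this way belong
to the root system $A_1$. Warnaar and Zudilin~\cite{WZ} conjectured
Andrews-Gordon identities for the analogous series of type $A_n$. Bartlett and
Warnaar~\cite{BW} then conjectured that these series, deformed by three
parameters, are again bounded sums of Hall-Littlewood polynomials.

The purpose of this paper is to prove the latter conjecture by the method
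of~\cite{IJZ}. We apply the method to a skew Cauchy sum, which describes the
passage from one node of the Dynkin diagram to the next.

We begin by fixing notation. Write
$(x)_m=(x;q)_m=\prod_{i=0}^{m-1}(1-xq^i)$ for $0\leq m\leq\infty$, and
$(x_1,\ldots,x_r)_m=(x_1)_m\cdots(x_r)_m$. The $q$-binomial coefficient
$\qbi{m}{j}$ is $(q)_m/(q)_j(q)_{m-j}$ if $0\leq j\leq m$ and is zero
otherwise. A partition $\la$ has length $l(\la)$, conjugate $\la'$ and
multiplicities $m_i=m_i(\la)$, and we put
$$
n(\la)=\sum_i\binom{\la'_i}{2},\qquad (\la|\mu)=\sum_i\la'_i\mu'_i,\qquad
(q)_\la=\prod_{i\geq1}(q)_{m_i}.
$$
The Hall-Littlewood functions $P_\la$, $Q_\la=(q)_\la P_\la$, $P_{\la/\mu}$
and $Q_{\la/\mu}$ are those of \cite[Ch.~III]{Ma}, always with parameter $q$.
The union of alphabets is written as a sum, and
$\gp{x}=\{x,xq,xq^2,\ldots\}$. To evaluate a symmetric function at $Z-\gp{c}$
means to replace each power sum $p_r$ by $p_r(Z)-c^r/(1-q^r)$. For
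$Z=\{z_1,\ldots,z_N\}$ and $\xi\in\{\pm1\}^N$ let
$Z^\xi=\{z_1^{\xi_1},\ldots,z_N^{\xi_N}\}$ and
$$
E_a(Z)=\prod_i(1-az_i),\qquad
\Phi(Z)=\prod_i\frac{1}{1-z_i^2}\prod_{i<j}\frac{1-qz_iz_j}{1-z_iz_j}.
$$

The infinite summation from which we start is a case of the skew Cauchy
identity \cite[III.4, III.5]{Ma}:
\begin{equation}\label{cauchy}
\sum_\la Q_{\la/\mu}(\gp{x})P_\la(Z)=\frac{P_\mu(Z)}{E_x(Z)}.
\end{equation}
For disjoint finite alphabets $Y$ and $Y'$ put
$$
w_Y(x)=q^{\binom{|Y|}{2}}\prod_{y\in Y}(xy),\qquad
\pi(Y,Y')=\prod_{y\in Y,\,z\in Y'}\frac{y-qz}{y-z}.
$$
Here is the finite form of (\ref{cauchy}).

\begin{theo}\label{th1} For $k\geq1$ and $\mu_1\leq k$,
\begin{align}
\sum_{\la_1\leq k}\frac{Q_{\la/\mu}(\gp{x})}{(ax)_{m_k(\la)}}P_\la(Z)
&=\sum_{Y\subseteq Z}w_Y(x)^k\,\frac{\pi(Y,Y')}{(ax)_r}
\prod_{y\in Y}\frac{1-a/y}{1-q^{1-r}/(xy)}\nonumber\\
&\qquad\times
\frac{P_\mu(Y'+\{1/x,q^{-1}/x,\ldots,q^{1-r}/x\})}{E_{xq^r}(Y')},
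\label{finite}
\end{align}
where $r=|Y|$ and $Y'=Z\setminus Y$.
\end{theo}

From now on $k\geq1$. If $f$ is a symmetric function, possibly an infinite
series, of degree at most $2k$ in each variable, we define
\begin{equation}\label{defI}
I(f;Z)=\sum_{\xi\in\{\pm1\}^N}\Phi(Z^\xi)E_a(Z^\xi)f(Z^\xi)
\prod_iz_i^{k(1-\xi_i)}.
\end{equation}
By Lemma~\ref{stable} below, these are the restrictions to $N$ variables of a
single symmetric power series, so that $Z$ may be infinite. Let
$H_m(t)=\sum_j\qbi{m}{j}t^j$ and
$$
h_\la(a,b)=\prod_{i\ \mathrm{odd}}(-a)^{m_i}H_{m_i}(b/a)
\prod_{i\ \mathrm{even},\ 0<i<2k}H_{m_i}(ab).
$$
Rains and Warnaar~\cite{RW} proved the bounded Littlewood identity
\begin{equation}\label{rw}
\sum_{\la_1\leq2k}h_\la(a,b)P_\la(Z)=I(E_b;Z).
\end{equation}
Theorem~\ref{th1} will tell us the effect of adding a whole geometric
progression to $Z$.

\begin{theo}\label{th2} For $\mu_1\leq k$,
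\begin{equation}\label{branch}
I(P_\mu;Z+\gp{x})=\sum_{\la_1\leq k}\sum_{\nu\subseteq\la}
(axq^{m_k(\la)})_\infty\,Q_{\la/\mu}(\gp{x})P_{\la/\nu}(\gp{x})\,I(P_\nu;Z).
\end{equation}
\end{theo}

\begin{rem}
Up to normalization, $I(P_\mu;Z)$ is a Hall-Littlewood polynomial of type
$BC_N$. A rule for adding one variable to such a polynomial was given by
Wheeler and Zinn-Justin~\cite{WZJ}. Our proof of (\ref{branch}) combines a
connection formula with a special branching formula. Results of these two
kinds for Koornwinder polynomials are due to Rains~\cite{Ra}.
\end{rem}

Let $n\geq1$, and put $u_i=u$ for odd $i$, $u_i=1/u$ for even $i$, and
$x_i=q^{1/2}u_i$. A sum over $\bl=(\la^1,\ldots,\la^n)$ will always run over
the $n$-tuples of partitions with parts at most $k$. With
$\la^{n+1}=\emptyset$, set
$$
W(\bl;u)=\prod_{i=1}^n
\frac{u_i^{2|\la^i|}\,q^{(\la^i|\la^i)-(\la^i|\la^{i+1})}}{(q)_{\la^i}},
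$$
so that the exponent of $q$ is given by the Cartan matrix of $A_n$. Define
\begin{align}
F_{k,n}(u;a,b,c)=\sum_{\bl}&\,W(\bl;u)\,(b/x_1;q^{-1})_{l(\la^1)}\,
(c/x_n;q^{-1})_{l(\la^n)}\nonumber\\
&\times\prod_{i=1}^n(ax_iq^{m_k(\la^i)})_\infty.\label{defF}
\end{align}
This is a formal power series in $q^{1/2}$ and $c$ whose coefficients are
polynomials in $a$, $b$ and $u^{\pm1}$. For $n=1$ and $a=-q/x_1$ it is
$(-q)_\infty$ times the series of \cite[Theorem~2]{IJZ}. Our main result is
the following.

\begin{theo}\label{th3}
Let $k,n\geq1$ and $A=\gp{x_1}+\cdots+\gp{x_n}$. Then
\begin{equation}\label{main}
F_{k,n}(u;a,b,c)=(ac)_\infty\sum_{\la_1\leq2k}h_\la(a,b)P_\la(A-\gp{c})
=\frac{I(E_bE_c;A)}{(bc)_\infty}.
\end{equation}
In particular $(bc)_\infty F_{k,n}(u;a,b,c)$ is symmetric in $a$, $b$ and $c$.
\end{theo}

In terms of the modified polynomials
$P'_\la(u_1,\ldots,u_n)=P_\la(\gp{u_1}+\cdots+\gp{u_n})$, the case $c=0$ is
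\begin{equation}\label{bw}
\sum_{\la_1\leq2k}q^{|\la|/2}h_\la(a,b)
P'_\la(\underbrace{u,u^{-1},u,\ldots}_{n})=F_{k,n}(u;a,b,0).
\end{equation}
Up to notation, this is the conjecture that Bartlett and Warnaar made in their
study of $\eta$-function identities~\cite{BW}. To our knowledge, the earlier
results on (\ref{bw}) with $n>1$ require either $k=1$ (see \cite{BW,WZ}) or
$a=b=0$. In the second case they rest on the theorem of Feigin and
Stoyanovsky~\cite{FS,Sto} when $n$ is even, and on the recent theorem of
Creutzig and Garner~\cite{CG} when $n$ is odd and $u=1$. Those theorems are
proved by deforming affine Lie algebras and superalgebras.

The $kn$-fold series (\ref{defF}) can also be evaluated, and it is useful to
allow a more general weight at the first node. For a symmetric function $f$
define $\omega_f(\la)$ by
\begin{equation}\label{omega}
\frac{f(Z)}{E_{x_1}(Z)}=\sum_\la\omega_f(\la)\,x_1^{|\la|}q^{n(\la)}P_\la(Z).
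\end{equation}
Let $F_{k,n}[f]$ be the series (\ref{defF}) with $\omega_f(\la^1)$ in place of
$(b/x_1;q^{-1})_{l(\la^1)}$. By (\ref{mac}) below,
$F_{k,n}[E_b]=F_{k,n}(u;a,b,c)$. For $\by=(y_1,\ldots,y_p)$ and
$r\in\mathbb{Z}^p$ write $\by q^r=(y_1q^{r_1},\ldots,y_pq^{r_p})$ and
\begin{align*}
A(\by)&=\sum_{j}\left(\gp{q^{1/2}y_j}+\gp{q^{1/2}/y_j}\right),\\
\Delta(\by)&=\prod_j(y_j-y_j^{-1})\prod_{i<j}(y_i+y_i^{-1}-y_j-y_j^{-1})
=\det\left(y_j^{p+1-i}-y_j^{i-p-1}\right),\\
D(\by)&=(q)_\infty^p\prod_j(qy_j^2,q/y_j^2)_\infty
\prod_{i<j}(qy_iy_j,qy_i/y_j,qy_j/y_i,q/(y_iy_j))_\infty,\\
\psi(y)&=(aq^{1/2}y,aq^{1/2}/y,cq^{1/2}y,cq^{1/2}/y)_\infty .
\end{align*}

\begin{theo}\label{th4}
Let $f$ be $E_b$ or a finite linear combination of the $P_\mu$ with
$\mu_1\leq k$, and let $g(Z)=f(Z-\gp{c})$. The coefficients of the series
\begin{equation}\label{key}
B(\by)=\sum_{r\in\mathbb{Z}^p}
\frac{\Delta(\by q^r)\,g(A(\by q^r))}{\Delta(\by)D(\by)}
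\prod_{j=1}^p\psi(y_jq^{r_j})\left(y_j^{2r_j}q^{r_j^2}\right)^{k+p+1}
\end{equation}
are Laurent polynomials in $\by$, and $F_{k,2p}[f]=B(u,\ldots,u)$.
\end{theo}

Odd ranks are reached by taking $c=x_{2p}$. This forces $\la^{2p}=\emptyset$
and leaves $(ax_{2p})_\infty$ times the series of rank $2p-1$ with $c=0$.

\begin{coro}\label{wr} Let
$$
\Theta_i(y)=\sum_{r\in\mathbb{Z}}\left(y^iq^{ir}-y^{-i}q^{-ir}\right)
(y^{2r}q^{r^2})^{k+p+1}\prod_{t=a,b,c}(tyq^{1/2+r},tq^{1/2-r}/y)_\infty .
$$
Then
$$
F_{k,2p}(u;a,b,c)=
\frac{\det_{1\leq i,j\leq p}\left(\frac{1}{(j-1)!}
\left(u\frac{d}{du}\right)^{j-1}\Theta_i(u)\right)}
{(bc)_\infty\,(q)_\infty^{p^2}
\left((u-u^{-1})(qu^2,q/u^2)_\infty\right)^{p(p+1)/2}} .
$$
\end{coro}

Wronskian formulae for the tadpole Nahm sums, which are specializations of the
series of Bartlett and Warnaar, were recently found by Chern, Tran and
Wakhare~\cite{CTW}.

Section~2 collects the known summations that we need, and two lemmas. In
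Section~3 we deduce three families of Andrews-Gordon type identities from
Theorem~\ref{th4}. Theorems~\ref{th1} and~\ref{th2} are proved in Section~4,
and Theorems~\ref{th3} and~\ref{th4} and Corollary~\ref{wr} in Section~5.

\section{Some auxiliary summations}
An identity of Macdonald \cite[p.~219]{Ma} states that
\begin{equation}\label{mac}
\sum_\la x^{|\la|}q^{n(\la)}(b/x;q^{-1})_{l(\la)}P_\la(Z)
=\frac{E_b(Z)}{E_x(Z)}.
\end{equation}
Comparing it with the Cauchy identity gives
\begin{equation}\label{spec}
P_\la(\gp{x}-\gp{c})=\frac{x^{|\la|}q^{n(\la)}}{(q)_\la}(c/x;q^{-1})_{l(\la)}.
\end{equation}
The coefficients in (\ref{cauchy}) are known explicitly (see \cite{KL}):
\begin{equation}\label{skew}
Q_{\la/\mu}(\gp{x})=\prod_{i\geq1}x^{\la'_i-\mu'_i}
q^{\binom{\la'_i-\mu'_i}{2}}\qbi{\la'_i-\mu'_{i+1}}{m_i(\mu)}
=x^{|\la|}q^{n(\la)}\prod_{i\geq1}\varphi_i(\la'_i),
\end{equation}
where
$$
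\varphi_i(l)=x^{-\mu'_i}q^{\binom{\mu'_i+1}{2}-l\mu'_i}
\qbi{l-\mu'_{i+1}}{m_i(\mu)}.
$$
Note that $\varphi_i=1$ for $i>\mu_1$. Since $Q_{(j)}=(1-q)P_{(j)}$ for
$j\geq1$, the case $\mu=(j)$ shows that
\begin{equation}\label{row}
\omega_{Q_{(j)}}(\la)=(q/x_1)^j\,q^{-\la'_1-\cdots-\la'_j}(1-q^{\la'_j}).
\end{equation}

The first lemma restates a theorem of Warnaar.

\begin{lem}\label{valley} If $xx'=q$, then
$$
\sum_\nu P_{\la/\nu}(\gp{x})Q_{\kappa/\nu}(\gp{x'})
=\frac{x^{|\la|}\,(x')^{|\kappa|}}{(q)_\la}\,q^{n(\la)+n(\kappa)-(\la|\kappa)}.
$$
\end{lem}
\begin{proof}
Multiply both sides by $Q_\la(Y)P_\kappa(Z)$ and sum over $\la$ and $\kappa$.
By (\ref{cauchy}) and the Cauchy identity, the left-hand side becomes
$$
\frac{1}{E_x(Y)E_{x'}(Z)}\prod_{y\in Y,\,z\in Z}\frac{1-qyz}{1-yz}.
$$
So does the right-hand side, as we see on replacing $Y$ by $xY$ and $Z$ by
$x'Z$ in Warnaar's identity~\cite{Wa}
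$$
\sum_{\la,\kappa}q^{n(\la)+n(\kappa)-(\la|\kappa)}P_\la(Y)P_\kappa(Z)
=\frac{1}{E_1(Y)E_1(Z)}\prod_{y\in Y,\,z\in Z}\frac{1-yz}{1-yz/q}.
$$
\end{proof}

The second lemma is standard. Formula (\ref{poinc}) goes back to Macdonald's
work on Poincar\'e series~\cite{Ma72}.

\begin{lem}\label{stable}
If $f$ has degree at most $2k$ in each variable, then $I(f;Z)$ is a symmetric
polynomial in $Z$, and its value at $z_N=0$ is $I(f;Z\setminus\{z_N\})$.
Moreover
\begin{equation}\label{poinc}
\sum_{\xi\in\{\pm1\}^N}\Phi(Z^\xi)E_s(Z^\xi)E_t(Z^\xi)=(st)_N.
\end{equation}
\end{lem}
\begin{proof}
Let $g$ be a symmetric Laurent polynomial. The sum
$\sum_\xi\Phi(Z^\xi)g(Z^\xi)$ is invariant under permutations and inversions
of the variables. Its product with $\Delta(z_1,\ldots,z_N)$ is therefore an
alternating Laurent polynomial, and so is divisible by $\Delta$. Hence the sum
is itself a Laurent polynomial. This applies to (\ref{poinc}) and to
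$I(f;Z)/\prod_iz_i^k$.

Now let $z_N\to0$. In (\ref{defI}) the terms with $\xi_N=1$ tend to those of
$I(f;Z\setminus\{z_N\})$. The others tend to $0$, because
$(1-a/z_N)/(1-z_N^{-2})\to0$ while the product of the remaining factors stays
bounded. This proves the first assertion.

Call $C_N$ the left-hand side of (\ref{poinc}). As $z_N\to0$, the terms with
$\xi_N=1$ give $C_{N-1}$ and the others give $-stq^{N-1}C_{N-1}$. A Laurent
polynomial that is finite at $z_N=0$ and invariant under $z_N\mapsto1/z_N$
does not depend on $z_N$. Thus $C_N=(1-stq^{N-1})C_{N-1}$.
\end{proof}

\section{Multiple identities of Andrews-Gordon type}
Write $n=2p-\ep$ with $\ep\in\{0,1\}$. For $\delta\in\{0,1\}$ put
$$
K=2k+n+2-\delta,\qquad \rho_i=\frac{n+2-\delta}{2}-i\quad(1\leq i\leq p),
$$
and let $\chi(v)=\prod_iv_i^{1-\ep}\prod_{i<j}(v_i^2-v_j^2)$. For
$\gamma\in\mathbb{Z}^p$ define
$$
\mathcal{S}_\delta(\gamma)=\frac{1}{(q)_\infty^{n(n+1)/2}}
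\sum_{r\in\mathbb{Z}^p}\frac{\chi(\rho+\gamma+Kr)}{\chi(\rho)}
\prod_{i=1}^p(-1)^{\ep r_i}q^{Kr_i^2/2+(\rho_i+\gamma_i)r_i}.
$$
We denote by $l_1\geq\cdots\geq l_k$ the column lengths of $\la^1$, with the
convention $q^{l_0}=q^{l_{-1}}=0$.

\begin{theo}\label{th5} For $k,n\geq1$ and $0\leq j\leq k$,
\begin{align}
\sum_{\bl}W(\bl;1)\,q^{-l_1-\cdots-l_j}(1-q^{l_j})
&=\mathcal{S}_0(j,0,\ldots,0),\label{ag1}\\
\sum_{\bl}W(\bl;1)\,q^{|\la^1|-|\la^2|+|\la^3|-\cdots}
&=\mathcal{S}_0(k,k,\ldots,k),\label{ag2}
\end{align}
and, if $n\geq2$,
\begin{equation}\label{ag3}
\sum_{\bl}W(\bl;1)\,\frac{q^{-l_1-\cdots-l_j}(1-q^{l_{j-1}+l_j})}
{\prod_{i=1}^n(-q)_{m_k(\la^i)}}=\mathcal{S}_1(j,0,\ldots,0).
\end{equation}
\end{theo}

\begin{proof}
Let $\Delta_v(\by)=\det_{1\leq i,m\leq p}(y_m^{v_i}-(-1)^\ep y_m^{-v_i})$. We
use three classical facts on symplectic and orthogonal characters. First,
$\Delta(\by)$ is a constant multiple of $\Delta_\rho(\by)\prod_ie(y_i)$, where
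$$
e(y)=(y^{1/2}-y^{-1/2})^\ep(y^{1/2}+y^{-1/2})^\delta .
$$
Second, $\Delta_v/\Delta_\rho\to\chi(v)/\chi(\rho)$ as
$\by\to(1,\ldots,1)$. Third, unless $n=\delta=1$,
\begin{equation}\label{onerow}
\sum_{j\geq0}t^j\,\frac{\Delta_{\rho+(j,0,\ldots,0)}(\by)}{\Delta_\rho(\by)}
=\frac{(1-t)^\ep(1+t)^\delta}{\prod_i(1-ty_i)(1-t/y_i)}.
\end{equation}

To obtain (\ref{ag1}) and (\ref{ag3}), take $\delta=0$ and $\delta=1$
respectively. Apply Theorem~\ref{th4} with $u=1$, $a=-\delta q^{1/2}$ and
$c=\ep q^{1/2}$, choosing for $f$ the coefficient of $t^j$ in
$$
(1+t)^\delta\sum_{i\geq0}t^iq^{-i/2}Q_{(i)}(Z)
=(1+t)^\delta\prod_{z\in Z}\frac{1-q^{1/2}tz}{1-q^{-1/2}tz}.
$$
By (\ref{row}), $F_{k,2p}[f]$ is $(-q)_\infty^{2p\delta}$ times the sum to be
evaluated. By (\ref{onerow}), $g(A(\by))=\Delta_{\rho+\gamma}/\Delta_\rho$
with $\gamma=(j,0,\ldots,0)$. Also
$$
e(yq^r)\psi(yq^r)=(-1)^{\ep r}(y^{2r}q^{r^2})^{-(\ep+\delta)/2}e(y)\psi(y),
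$$
and $K=2k+2p+2-\ep-\delta$. Hence
$$
B(\by)=\frac{\prod_i\psi(y_i)}{D(\by)}\sum_{r}
\frac{\Delta_{\rho+\gamma}(\by q^r)}{\Delta_\rho(\by)}
\prod_i(-1)^{\ep r_i}y_i^{Kr_i}q^{Kr_i^2/2}.
$$
Take each summation inside the corresponding column of the determinant, change
the sign of the index in the second half of each entry, and expand by rows.
This gives
\begin{align}
B(\by)&=\frac{\prod_i(qy_i,q/y_i)^\ep_\infty(-qy_i,-q/y_i)^\delta_\infty}
{D(\by)}\nonumber\\
&\quad\times\sum_{r}\frac{\Delta_{\rho+\gamma+Kr}(\by)}{\Delta_\rho(\by)}
\prod_i(-1)^{\ep r_i}q^{Kr_i^2/2+(\rho_i+\gamma_i)r_i}.\label{wk}
\end{align}
Since $2p^2+p-2p\ep=n(n+1)/2$, the value at $\by=(1,\ldots,1)$ is
$(-q)_\infty^{2p\delta}\mathcal{S}_\delta(\gamma)$, as required.

For (\ref{ag2}) take $\delta=0$, $f=1$, $a=0$ and $c=\ep q^{1/2}/u$. Then
Theorem~\ref{th4} says that $\sum_{\bl}W(\bl;u)=B(u,\ldots,u)$, and we must
check that $u=q^{1/2}$ is allowed. For $|q|<1$ and $|u|=1$ both sides are
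holomorphic in $q^{1/2}$, so they agree as functions. The left-hand side is
holomorphic in $u\neq0$, because the Cartan matrix is positive definite. The
series $\Delta DB$ is holomorphic in $\by\in(\mathbb{C}^*)^p$ and in $c$. It
is alternating under permutations and inversions of the $y_i$, and it is
multiplied by $(qy_i^2)^{-k-p-1}$ under $y_i\mapsto qy_i$. It therefore
vanishes when $y_iy_m^{\pm1}$ $(i\neq m)$ or $y_i^2$ is an integer power of
$q$. These are the zeros of $\Delta D$, and they are simple. So $B$ is
holomorphic, and the identity holds for all $u\neq0$.

Put $u=q^{1/2}$, so that $\psi(y)=(q^{1/2}y,q^{1/2}/y)_\infty^\ep$. Since
$\psi(yq^r)=(-1)^{\ep r}(y^{2r}q^{r^2})^{-\ep/2}\psi(y)$, we have
$$
B(\by)=\frac{\prod_i\psi(y_i)}{\Delta(\by)D(\by)}
\det_{1\leq i,m\leq p}\left(\theta_{p+1-i}(y_m)\right),
$$
where $\theta_i(y)=\sum_{r\in\mathbb{Z}}(-1)^{\ep r}q^{Kr^2/2-ir}
(y^{i-Kr}-y^{Kr-i})$. With $v_i=K/2-i=\rho_i+k$, one finds
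\begin{align*}
\theta_i(q^{1/2}y)&=-q^{-i/2}y^{-K/2}\sum_r(-1)^{\ep r}q^{Kr^2/2+v_ir}
\left(y^{v_i+Kr}-(-1)^\ep y^{-v_i-Kr}\right),\\
\psi(q^{1/2}y)&=y^{-\ep/2}e(y)(qy,q/y)^\ep_\infty,\\
(\Delta D)(q^{1/2}\by)&=(-q^{-1/2})^{p(p+1)/2}(\Delta D)(\by)\prod_iy_i^{-p-1}.
\end{align*}
After the rows of the determinant are reversed, the signs and the powers of
$q$ in front cancel. Thus $B(q^{1/2}\by)$ is $\prod_iy_i^{-k}$ times the
right-hand side of (\ref{wk}) for $\gamma=(k,\ldots,k)$. Letting
$\by\to(1,\ldots,1)$ proves (\ref{ag2}).
\end{proof}

\begin{rem}
For odd $n$, identity (\ref{ag2}) and the case $j=0$ of (\ref{ag1}) are the
generalized Andrews-Gordon identities conjectured by Warnaar and
Zudilin~\cite{WZ}, who proved them for $k=1$. The case $j=0$ of (\ref{ag1}),
which is a vacuum character, is the result of \cite{FS,Sto} for even $n$ and
of \cite{CG} for odd $n$; see also the account in~\cite{SW}. Identities of the
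shape (\ref{ag3}) with $j=0$ were also predicted in \cite{BW,WZ}. In rank one,
sums with the linear term $-l_1-\cdots-l_j$ were studied by
Bressoud~\cite{Br}.
\end{rem}

When $k=n=1$, the two cases of (\ref{ag1}) are the Rogers-Ramanujan
identities. When $n=2$, identity (\ref{ag3}) has the right-hand side
$$
\frac{1}{(q)_\infty^3}\sum_{r\in\mathbb{Z}}
\left(2j+1+(4k+6)r\right)q^{(2k+3)r^2/2+(2j+1)r/2}.
$$

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}
\subsection{Proof of Theorem~\ref{th1}}
We follow the generating function argument of \cite[Section~4]{IJZ}. For a
chain $\mathcal{F}$ of subsets $Z=F_0\supseteq F_1\supseteq\cdots\supseteq F_k$
put $\pi_{\mathcal{F}}=\prod_{i\geq1}\pi(F_i,F_{i-1}\setminus F_i)$. This is
the product of $(y-qz)/(y-z)$ over the pairs such that $y$ lies in more sets
of the chain than $z$. For $\la_1\leq k$, formula \cite[III (2.2)]{Ma} can be
written as
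\begin{equation}\label{chain}
x^{|\la|}q^{n(\la)}P_\la(Z)=\sum_{\mathcal{F}}\pi_{\mathcal{F}}
\prod_{i=1}^kw_{F_i}(x),
\end{equation}
the sum being over the chains with $|F_i|=\la'_i$.

Fix $\mu$, let $d=\max(\mu_1,1)$, and abbreviate $w_F(x)$ to $w_F$. Let $S_k$
be the left-hand side of (\ref{finite}) and let $S(t)=\sum_{k\geq d}S_kt^k$.
By (\ref{skew}) and (\ref{chain}), $S(t)$ is a sum over chains of all lengths
$k\geq d$. We group the chains according to $F_1,\ldots,F_d$ and to the list
$$
F_d=G_0\supsetneq G_1\supsetneq\cdots\supsetneq G_m
$$
of the distinct sets among $F_d,\ldots,F_k$. There are finitely many groups,
$\pi_{\mathcal{F}}$ is constant on each, and each contributes
\begin{equation}\label{group}
\frac{\pi_{\mathcal{F}}}{(ax)_{|G_m|}}
\left(\prod_{i=1}^dtw_{F_i}\varphi_i(|F_i|)\right)\frac{1}{1-tw_{G_0}}
\prod_{i=1}^m\frac{tw_{G_i}}{1-tw_{G_i}}.
\end{equation}
The monomials $w_Y$ are distinct. So $t^{-d}S(t)$ is a rational function that
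vanishes at infinity and has at most simple poles, at the points $1/w_Y$.
Consequently, for $k\geq d$,
\begin{equation}\label{pf}
S_k=\sum_{Y\subseteq Z}C(Y)\,w_Y^k,\qquad
C(Y)=\left[(1-tw_Y)S(t)\right]_{t=1/w_Y}.
\end{equation}

To describe $C(Y)$ we introduce two unbounded sums:
\begin{align*}
U_r(Z)&=\sum_\la(xq^r)^{|\la|}q^{n(\la)}P_\la(Z)
\prod_{i=1}^d\varphi_i(\la'_i+r),\\
V(Y)&=\sum_{l(\eta)\leq r}
\frac{(q^{1-r}/x)^{|\eta|}q^{n(\eta)}}{(ax)_{r-l(\eta)}}P_\eta(Y^{-1})
\qquad(r=|Y|).
\end{align*}
We regard them as rational functions, by using (\ref{chain}) and summing
geometric series. Thus $U_r(Z)$ is the sum of the expressions (\ref{group})
with $G_m=\emptyset$, where $t=1$, the factor attached to $G_m$ is omitted,
and $w_F$ and $\varphi_i(l)$ are replaced by $w_F(xq^r)$ and
$\varphi_i(l+r)$.

Only the groups in which some $G_s$ equals $Y$ contribute to $C(Y)$. The
factor attached to $G_s$ then becomes $1$, and each remaining $tw_F$ becomes
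$w_F/w_Y$. The parts of the chain before and after $G_s$ can be chosen
independently.

The sets before $G_s$ contain $Y$, and $w_F/w_Y=w_{F\setminus Y}(xq^r)$.
Removing $Y$ from all of them takes the factor $\pi(Y,Y')$ out of
$\pi_{\mathcal{F}}$. So this part sums to $\pi(Y,Y')U_r(Y')$.

The sets after $G_s$ are proper subsets of $Y$, and
$w_G/w_Y=w_H(q^{1-r}/x)$ with $H=(Y\setminus G)^{-1}$. Taken in reverse order,
the sets $H$ form a decreasing chain of nonempty subsets of $Y^{-1}$. Since
$$
\frac{y-qz}{y-z}=\frac{z^{-1}-qy^{-1}}{z^{-1}-y^{-1}},
$$
this chain carries the same product of $\pi$'s as the chain of the sets $G$.
The partition $\eta$ to which it belongs has $l(\eta)=r-|G_m|$. So this part
sums to $V(Y)$, and
\begin{equation}\label{res}
C(Y)=\pi(Y,Y')\,U_r(Y')\,V(Y).
\end{equation}

It remains to evaluate the two sums. We have
$1/(ax)_{r-l}=(axq^{r-1};q^{-1})_l/(ax)_r$, so (\ref{mac}) gives
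\begin{equation}\label{valV}
V(Y)=\frac{1}{(ax)_r}\prod_{y\in Y}\frac{1-a/y}{1-q^{1-r}/(xy)}.
\end{equation}
We claim that, for every finite alphabet $Z$,
\begin{equation}\label{valU}
U_r(Z)=\frac{P_\mu(Z+\{1/x,q^{-1}/x,\ldots,q^{1-r}/x\})}{E_{xq^r}(Z)}.
\end{equation}
For $r=0$ this is (\ref{cauchy}). Assume it for $r$, multiply
$U_r(Z+\{y\})$ by $1-xq^ry$, and put $y=q^{-r}/x$. The groups that survive are
those ending with $G_{m-1}=\{y\}$ and $G_m=\emptyset$. All their nonempty sets
contain $y$, and $w_F(xq^r)=w_{F\setminus\{y\}}(xq^{r+1})$ at this value of
$y$. Removing $y$ as above, we get
$$
\left[(1-xq^ry)U_r(Z+\{y\})\right]_{y=q^{-r}/x}
=\pi(\{q^{-r}/x\},Z)\,U_{r+1}(Z).
$$
As $\pi(\{q^{-r}/x\},Z)=E_{xq^{r+1}}(Z)/E_{xq^r}(Z)$, formula (\ref{valU})
follows for $r+1$. Equations (\ref{pf})--(\ref{valU}) together give
(\ref{finite}).\qed

\subsection{Proof of Theorem~\ref{th2}}
We first establish the connection formula
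\begin{equation}\label{conn}
I(P_\mu;Z)=\sum_{\la_1\leq k}
\frac{Q_{\la/\mu}(\gp{x})}{(ax)_{m_k(\la)}}\,I(P_\la E_x;Z).
\end{equation}
The degree of $P_\la E_x$ in each variable is at most $k+1\leq2k$. By
Lemma~\ref{stable} it is therefore enough to treat finite $Z$. Expand the
right-hand side by (\ref{defI}), and sum over $\la$ by Theorem~\ref{th1}
applied to $Z^\xi$. The result is a sum over $\xi$ and over subsets
$J\subseteq\{1,\ldots,N\}$, where $Y=\{z_i^{\xi_i}:i\in J\}$ and
$Y'=Z^\xi\setminus Y$. The terms with $J=\emptyset$ add up to $I(P_\mu;Z)$.

Now fix $J$ with $r=|J|\geq1$, and fix $\xi_i$ for $i\notin J$. Put
$x'=q^{1-r}/x$. The factors that involve the variables $z_i$ with $i\in J$ are
$$
\Phi(Y)E_x(Y)E_{x'}(Y)\times\prod_{i\in J}z_i^k
\prod_{y\in Y}\left(\frac{(1-ay)(1-a/y)}{(1-x'y)(1-x'/y)}
\prod_{z\in Y'}\frac{(1-qzy)(1-qz/y)}{(1-zy)(1-z/y)}\right).
$$
Everything after the sign $\times$ is independent of the $\xi_i$ with
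$i\in J$. By (\ref{poinc}), the sum over these signs is a multiple of
$(xx')_r=(q^{1-r})_r=0$. This proves (\ref{conn}).

Next, let $g$ have degree at most $k$ in each variable, and put
$f(Z)=g(Z+\gp{x})$. We show that
\begin{equation}\label{shift}
I(gE_x;Z+\gp{x})=(ax)_\infty\,I(f;Z).
\end{equation}
Take $Z$ finite and $X=\{x,xq,\ldots,xq^{M-1}\}$, and compute $I(gE_x;Z+X)$
from (\ref{defI}); no denominator vanishes. Suppose that $xq^i$ is the first
letter of $X$ to be inverted. If $i=0$, then $E_x$ vanishes. If $i>0$, then
the pair $xq^{i-1}$, $q^{-i}/x$ makes $\Phi$ vanish. So only the terms in which
no letter of $X$ is inverted remain. Since $\Phi(X)=1/(x^2)_M=1/E_x(X)$, we
have
$$
(\Phi E_aE_x)(Z^\xi+X)=(ax)_M\,(\Phi E_aE_{xq^M})(Z^\xi),
$$
and (\ref{shift}) follows as $M\to\infty$.

Finally, replace $Z$ by $Z+\gp{x}$ in (\ref{conn}). Apply (\ref{shift}) with
$g=P_\la$, for which $f=\sum_\nu P_{\la/\nu}(\gp{x})P_\nu$. The result is
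(\ref{branch}).\qed

\section{Specializations and proofs of Theorems~\ref{th3} and~\ref{th4}}
\subsection{Proof of Theorem~\ref{th3}}
We need the initial value
\begin{equation}\label{init}
(ac)_\infty\,I(P_\nu;-\gp{c})=P_\nu(-\gp{c})\qquad(\nu_1\leq k).
\end{equation}
Write (\ref{branch}) as
$I(P_\mu;Z+\gp{x})=\sum_\nu T_{\mu\nu}(x)I(P_\nu;Z)$. The entry
$T_{\mu\nu}(c)$ has order at least $|\nu|-|\mu|$ in $c$, and $T(0)$ is the
identity matrix. So $T(c)$ acts injectively on vectors of power series in $c$.
It sends the left-hand side of (\ref{init}) to
$(ac)_\infty I(P_\mu;\emptyset)$, which is $(ac)_\infty$ for $\mu=\emptyset$
and $0$ otherwise. It sends the right-hand side to the same vector, because
$\sum_\nu P_{\la/\nu}(\gp{c})P_\nu(-\gp{c})=P_\la(\emptyset)$ vanishes unless
$\la=\emptyset$. This proves (\ref{init}).

For the moment let $x_1,\ldots,x_n$ be independent variables, and let
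$f=\sum_{\mu_1\leq k}f_\mu P_\mu$. Applying Theorem~\ref{th2} $n$ times, and
then (\ref{init}), we obtain
\begin{align}
(ac)_\infty I(f;A-\gp{c})&=\sum_{\bl}\sum_{\nu^0,\ldots,\nu^n}
f_{\nu^0}\,P_{\nu^n}(-\gp{c})\nonumber\\
&\quad\times\prod_{i=1}^n(ax_iq^{m_k(\la^i)})_\infty
Q_{\la^i/\nu^{i-1}}(\gp{x_i})P_{\la^i/\nu^i}(\gp{x_i}).\label{iter}
\end{align}
This is an identity of power series in $q,c,x_1,\ldots,x_n$, so we may put
$x_i=q^{1/2}u_i$. Then $x_ix_{i+1}=q$, and all the sums over the $\nu^i$ can be
carried out. By (\ref{cauchy}) and (\ref{omega}), the sum over $\nu^0$ is
$\omega_f(\la^1)x_1^{|\la^1|}q^{n(\la^1)}$. The sums over
$\nu^1,\ldots,\nu^{n-1}$ are given by Lemma~\ref{valley}. The sum over $\nu^n$
is $P_{\la^n}(\gp{x_n}-\gp{c})$, which is given by (\ref{spec}). Since
$x_i^{2|\la|}q^{2n(\la)}=u_i^{2|\la|}q^{(\la|\la)}$, the right-hand side of
(\ref{iter}) becomes $F_{k,n}[f]$. Using (\ref{shift}) with $x=c$ and
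$g(Z)=f(Z-\gp{c})$, we arrive at
\begin{equation}\label{gen}
F_{k,n}[f]=(ac)_\infty\,I(f;A-\gp{c})=I(gE_c;A).
\end{equation}
Take $f=E_b=\sum_s(-b)^sP_{(1^s)}$. Then $g=E_b/(bc)_\infty$, and (\ref{gen})
together with (\ref{rw}) gives (\ref{main}). The symmetry in $a,b,c$ is visible
in (\ref{defI}).\qed

\subsection{Proof of Theorem~\ref{th4}}
For $n=2p$ we have $A=A(u,\ldots,u)$. The coefficients of $I(gE_c;A(\by))$ are
Laurent polynomials in $\by$. In view of (\ref{gen}), it suffices to show that
\begin{equation}\label{bil}
I(gE_c;A(\by))=B(\by).
\end{equation}
The idea of pairing progressions to get a bilateral series is taken from
\cite{BW,RW}.

Keep the first $M$ letters of each of the $2p$ progressions of $A(\by)$, and
use (\ref{defI}); again no denominator vanishes. As in the proof of
(\ref{shift}), $\Phi$ is zero unless the inverted letters form an initial
segment of each progression. It is also zero if both $q^{1/2}y_j$ and
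$q^{1/2}/y_j$ are inverted. The remaining terms are thus indexed by
$r\in\{-M,\ldots,M\}^p$. Here $r_j>0$ means that $r_j$ letters of
$\gp{q^{1/2}y_j}$ are inverted, and $r_j<0$ means that $-r_j$ letters of
$\gp{q^{1/2}/y_j}$ are inverted.

In the term indexed by $r$, the monomial in (\ref{defI}) equals
$\prod_j(y_j^{2r_j}q^{r_j^2})^k$. The alphabet $Z^\xi$ consists of $2p$
progressions, which start at the points $s_\alpha=q^{1/2}(y_jq^{r_j})^{\pm1}$
and stop just before the points $t_\alpha=q^{M+1/2}y_j^{\pm1}$. Telescoping
gives
\begin{equation}\label{tel}
\Phi(Z^\xi)=\frac{1}{D(\by q^r)}\,
\frac{\prod_{\alpha,\beta}(s_\alpha t_\beta)_\infty}
{\prod_{\alpha<\beta}(t_\alpha t_\beta)_\infty},\qquad
E_a(Z^\xi)=\prod_\alpha\frac{(as_\alpha)_\infty}{(at_\alpha)_\infty}.
\end{equation}
The function $\vartheta(y)=(y^{1/2}-y^{-1/2})(qy,q/y)_\infty$ satisfies
$\vartheta(yq^m)=(-y)^{-m}q^{-m^2/2}\vartheta(y)$, and
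$\Delta D=(q)_\infty^p\prod_j\vartheta(y_j^2)
\prod_{i<j}\vartheta(y_iy_j)\vartheta(y_i/y_j)$. Hence
$$
\frac{1}{D(\by q^r)}=\frac{\Delta(\by q^r)}{\Delta(\by)D(\by)}
\prod_j\left(y_j^{2r_j}q^{r_j^2}\right)^{p+1}.
$$
The factors of (\ref{tel}) that contain some $t_\alpha$ are power series in
$q^{1/2}$ with constant term $1$, and they tend to $1$ as $M\to\infty$. So the
term indexed by $r$ tends to the corresponding term of (\ref{key}).

Each of $E_a$, $E_b$, $E_c$ has order at least $-\sum_jr_j^2/2$ in $q$ at
$Z^\xi$. A fixed symmetric function of finite degree has order at least
$-O(\max_j|r_j|)$ there. The whole term therefore has order at least
$$
(k+p-1/2)\sum_jr_j^2-O(\max_j|r_j|),
$$
uniformly in $M$. We may thus pass to the limit term by term, and (\ref{bil})
follows.\qed

\subsection{Proof of Corollary~\ref{wr}}
Take $f=E_b$ in Theorem~\ref{th4}, and write $\Delta(\by q^r)$ as a
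determinant. Summing inside each column and reversing the rows, we get
$$
B(\by)=\frac{\det_{1\leq i,j\leq p}(\Theta_i(y_j))}
{(bc)_\infty D(\by)\prod_j(y_j-y_j^{-1})
\prod_{i<j}(y_j+y_j^{-1}-y_i-y_i^{-1})}.
$$
Put $y_j=u\exp(\tau_j)$ and let all $\tau_j\to0$. The determinant divided by
$\prod_{i<j}(\tau_j-\tau_i)$ tends to the determinant in the statement. The
last two products in the denominator, divided by the same quantity, tend to
$(u-u^{-1})^{p(p+1)/2}$. Since
$D(u,\ldots,u)=(q)_\infty^{p^2}(qu^2,q/u^2)_\infty^{p(p+1)/2}$, the corollary
is proved.\qed

\end{document}
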